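# A short proof that planar nonlocal minimizers are one-dimensional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucur proved that bounded continuous global minimizers of a general class of nonlocal energies in the plane are one-dimensional. We give a short, self-contained proof from one identity for maxima and minima and one change of variables. It needs no existence theory, Euler–Lagrange equation or comparison principle, and its only a priori estimate is a bound on unit discs. It also removes the continuity assumption and the double-well structure of the potential, and it extends to dimension three for interactions that decay fast enough.

## 1. The theorem

Let $F:\mathbb R\times(\mathbb R^n\setminus\{0\})\to[0,\infty)$, and let $W:[-1,1]\to[0,\infty)$ be a bounded Borel function. For a measurable $v:\mathbb R^n\to[-1,1]$ and a ball $\Omega$, put

$$
F_v(x,y)=F\big(v(x)-v(y),\,x-y\big),\qquad Q_\Omega=\mathbb R^{2n}\setminus(\Omega^c\times\Omega^c),
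$$

$$
E(v,\Omega)=\iint_{Q_\Omega}F_v\,dx\,dy+\int_\Omega W(v)\,dx .
$$

A measurable $u:\mathbb R^n\to[-1,1]$ is a *global minimizer* if, for every ball $\Omega$, we have $E(u,\Omega)<\infty$ and $E(u,\Omega)\le E(v,\Omega)$ whenever $|v|\le1$ and $v=u$ outside $\Omega$. It is equivalent to require this only for balls $B_R$ centred at the origin, since enlarging $\Omega$ adds the same finite constant to both energies.

We make three assumptions on $F$.

**(H1)** $F(-t,-z)=F(t,z)$, and $F(\cdot,z)$ is strictly convex for each $z$.

**(H2)** There is $k\in L^1(\mathbb R^n)$ such that $F(t,z)\le k(z)$ whenever $|t|\le 2\min\{1,|z|\}$.

**(H3)** $F(t,\cdot)$ is $C^2$, and there is a constant $\Lambda$ such that the $z$-derivatives in every unit direction $\nu$ satisfy
$$
|z|\,|\partial_\nu F(t,z)|+|z|^2\,|\partial_\nu^2F(t,z)|\le\Lambda F(t,z).
$$

**Theorem 1.** *Let $n=2$ and assume (H1)–(H3). For every global minimizer $u$ there are a unit vector $\omega$ and a nondecreasing $u_0:\mathbb R\to[-1,1]$ such that $u(x)=u_0(x\cdot\omega)$ almost everywhere. If $u$ is continuous, this holds everywhere.*

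This contains Bucur's planar theorem [2, Theorem 1], because her hypotheses (2.1)–(2.12) imply ours:

- Her symmetry condition (2.1) and the strict monotonicity of $\partial_tF$, (2.9) and (2.11), give (H1).
- Her bound $F(t,z)\le c^*|t|^p|z|^{-n-sp}$ in (2.5), with $0<s<1\le p$, gives (H2) with $k(z)=2^pc^*\min\{1,|z|^p\}|z|^{-n-sp}$.
- Her condition (2.3) says that $F(t,z_1)\le F(t,z_2)$ when $|z_1|\ge|z_2|$, so $F(t,\cdot)$ is radial. Conditions (2.6)–(2.8) give (H3) for coordinate directions, and hence, by rotation, for all directions.
- Her potential, (2.12), is nonnegative and $C^1$ on $[-1,1]$, hence bounded.

## 2. Earlier work and what is new

For the fractional Laplacian, planar symmetry is due to Cabré and Solà-Morales [7], Cabré and Sire [6], and Sire and Valdinoci [19]. These proofs, and the more recent one in [9], use the harmonic extension, which is not available for general $F$. Kernels with compact support or fast decay are treated in [13, 10].

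The only previous proof we know at the generality of [2] is the one given there. It develops an argument of Bucur and Valdinoci [3] and adapts the energy growth estimate of Savin and Valdinoci [18].

We use two known ideas.

1. **Opposite cut-off translations.** These come from Savin and Valdinoci [16, 17]. The paper [17] also uses logarithmic cutoffs for local functionals. A similar device appears in Pfister's work in statistical mechanics [15].
2. **Exchanging two crossing functions for their maximum and minimum lowers the energy.** This is the crossing lemma of Aubry–Mather theory [1], and it appears for the fractional Laplacian in [14].

Cinti, Serra and Valdinoci [8] combined the first idea with the exact gain in the second for nonlocal perimeters. Figalli and Serra [11], Gui and Li [12], and Cabré, Cinti and Serra [5] carried their scheme over to quadratic energies. The planar proof in [12] is the closest to ours. It treats $C^2$ stable solutions of the fractional Allen–Cahn equation, using infinitesimal translations, BV estimates and an interpolation inequality.

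What is new here is a shorter route to the full theorem. We apply the exchange directly to the two opposite deformations, keeping the translation *fixed*. Only the sign of the gain then matters, and strict convexity determines it. No quadratic structure, quantitative convexity or regularity of $u$ is needed. A slowly varying cutoff reduces the required energy estimate to a bound on unit discs, which follows from the same exchange.

| Ingredient of the proof in [2] | In this proof |
|---|---|
| Sobolev bounds, compactness and existence (Propositions 2, 3, Theorem 5) | Not needed |
| Euler–Lagrange equation and strong comparison (Proposition 6, Theorem 7) | Not needed |
| Extension of $W$ and truncation (Proposition 11) | Not needed |
| Local replacement and gluing, with a gain uniform in $R$ (Section 5) | The single inequality (6) |
| Three-case growth estimate on large balls (Theorem 9) | A bound on unit discs, Step 2 |
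| Min–max inequality (Lemma 10, quoted there) | Proved with its remainder, Step 1 |
| Deformation estimate (Lemma 8) | Proved in weighted form, Step 3 |

The statement is also stronger than that of [2]: $u$ may be merely measurable, $W$ need not have wells or be continuous, and $F$ need not be radial or differentiable in $t$. The first point matters for the mean-curvature-type energy in [2, Section 6], where continuity of minimizers is left open.

## 3. Proof of Theorem 1

Write $v\wedge w=\min\{v,w\}$ and $v\vee w=\max\{v,w\}$.

### Step 1. Crossing costs energy

For measurable $v,w:\mathbb R^n\to[-1,1]$, define
$$
D_{v,w}=F_v+F_w-F_{v\wedge w}-F_{v\vee w}.
$$
We claim that $D_{v,w}(x,y)\ge0$, *with strict inequality exactly when $v-w$ has strictly opposite signs at $x$ and $y$.*

If $v\ge w$ at both points, or $v\le w$ at both, the four terms cancel. Otherwise, after exchanging $v$ and $w$ if necessary, $\alpha=v(x)-w(x)$ and $\beta=w(y)-v(y)$ are both positive. With $t=w(x)-w(y)$ and $\Phi=F(\cdot,x-y)$, strict convexity gives
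$$
D_{v,w}(x,y)=\big[\Phi(t+\alpha+\beta)-\Phi(t+\beta)\big]-\big[\Phi(t+\alpha)-\Phi(t)\big]>0 .
$$
This proves the claim.

Since $W(v\wedge w)+W(v\vee w)=W(v)+W(w)$, integration yields the following identity between sums of nonnegative terms:
$$
E(v\wedge w,\Omega)+E(v\vee w,\Omega)+\iint_{Q_\Omega}D_{v,w}=E(v,\Omega)+E(w,\Omega). \tag{1}
$$

### Step 2. Unit discs carry bounded energy

Let $u$ be a global minimizer, and set $\rho(x)=\int F_u(x,y)\,dy$. Let $B_1\subset B_2\subset B_4$ be the discs of radii $1,2,4$ about an arbitrary point $x_0$, and put
$$
\psi(x)=\max\{-1,\min\{1,|x-x_0|-3\}\}.
$$
This function is $1$-Lipschitz, equals $-1$ on $B_2$, and equals $1$ outside $B_4$. By (H2), $F_\psi(x,y)\le k(x-y)$.

Since $u\wedge\psi=u$ outside $B_4$, minimality gives $E(u\wedge\psi,B_4)\ge E(u,B_4)$. Since $u\vee\psi=u$ on $B_2$, identity (1) then gives
$$
\iint_{B_2\times B_2}F_u\le E(u\vee\psi,B_4)\le E(\psi,B_4)\le |B_4|\big(2\|k\|_{L^1}+\sup W\big). \tag{2}
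$$
On $B_1\times B_2^c$ we have $|x-y|\ge1$, so $F_u(x,y)\le k(x-y)$ there by (H2). Hence $\int_{B_1}\rho$ is bounded independently of $x_0$.

Now let $L(r)=\log\log(3+r)$. On $[0,\infty)$ this function is smooth, increasing, concave and unbounded. In the plane, the annulus $j\le|x|<j+1$ is covered by $C(j+1)$ unit discs, so
$$
I:=\int L'(|x|)^2\rho(x)\,dx\le C\sum_{j\ge0}\frac{j+1}{(3+j)^2\log^2(3+j)}<\infty . \tag{3}
$$
This is the only place where $n=2$ is used.

### Step 3. Translating a bounded region costs almost nothing

From now on, $B_R$ is centred at the origin. Fix $h\in\mathbb R^n$ and $R>0$. Fix also a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$, $\chi=0$ on $[3,\infty)$ and $|\chi'|\le1$. Set
$$
\varphi(x)=\chi\big(\varepsilon L(|x|)\big),
$$
where $\varepsilon>0$ is so small that $\varepsilon L(R+|h|)\le1$ and $\varepsilon|h|L'(0)\le\frac12$. Then $\varphi$ is smooth, equals $1$ on $B_{R+|h|}$, and is supported in some ball $\Omega$ depending on $\varepsilon$.

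The map $x\mapsto\varphi(x)h$ is $\frac12$-Lipschitz, so $T_\pm(x)=x\pm\varphi(x)h$ are diffeomorphisms of $\mathbb R^n$. They fix $\Omega^c$ pointwise and have Jacobians exactly $1\pm h\cdot\nabla\varphi$. The functions $u_\pm=u\circ T_\pm^{-1}$ take values in $[-1,1]$ and satisfy
$$
u_\pm=u\ \text{ outside }\Omega,\qquad u_\pm=u(\cdot\mp h)\ \text{ in }B_R. \tag{4}
$$

We claim that, with $C_\Lambda$ depending only on $\Lambda$,
$$
E(u_+,\Omega)+E(u_-,\Omega)-2E(u,\Omega)\le 2C_\Lambda|h|^2I\,\varepsilon^2 . \tag{5}
$$

For $x\ne y$ and $\tau\in[-1,1]$, put
$$
a=h\cdot\nabla\varphi(x),\qquad b=h\cdot\nabla\varphi(y),\qquad \zeta=(\varphi(x)-\varphi(y))h,
$$
$$
f(\tau)=F\big(u(x)-u(y),\,x-y+\tau\zeta\big),\qquad g(\tau)=f(\tau)(1+\tau a)(1+\tau b).
$$
Then $g(0)=f(0)=F_u(x,y)$, and changing variables by $T_\pm$ gives
$$
E(u_\pm,\Omega)=\iint_{Q_\Omega}g(\pm1)\,dx\,dy+\int_\Omega W(u)\,(1\pm h\cdot\nabla\varphi)\,dx .
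$$
The potential terms therefore cancel in (5), and it remains to integrate $g(1)+g(-1)-2g(0)$.

By (H1), $g$ is unchanged when $x$ and $y$ are exchanged, so we may assume $|x|\le|y|$. Let $\lambda=\varepsilon|h|L'(|x|)\le\frac12$. Since $L$ is increasing and concave,
$$
|a|\le\lambda,\qquad |b|\le\lambda,\qquad |\zeta|\le\lambda|x-y| .
$$
Thus $|x-y+\tau\zeta|\ge\frac12|x-y|$, and (H3) gives
$$
|f'|\le2\Lambda\lambda f,\qquad |f''|\le4\Lambda\lambda^2f .
$$
By Gronwall's inequality, the first bound implies $f\le e^\Lambda f(0)$ on $[-1,1]$. Each of the three terms in
$$
g''=f''\,(1+\tau a)(1+\tau b)+2f'\,(a+b+2\tau ab)+2ab\,f
$$
is therefore bounded by $\lambda^2f(0)$ times a constant depending only on $\Lambda$. Hence
$$
g(1)+g(-1)-2g(0)\le\max_{[-1,1]}|g''|\le C_\Lambda\,\varepsilon^2|h|^2L'(|x|)^2F_u(x,y).
$$
Integrating over $Q_\Omega\cap\{|x|\le|y|\}$ and doubling proves (5).

### Step 4. Conclusion

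Both $u_+\wedge u_-$ and $u_+\vee u_-$ equal $u$ outside $\Omega$, so each has energy at least $E(u,\Omega)$. By (1), (4) and (5),
$$
\iint_{B_R\times B_R}D_{u(\cdot-h),\,u(\cdot+h)}\le E(u_+,\Omega)+E(u_-,\Omega)-2E(u,\Omega)\le2C_\Lambda|h|^2I\,\varepsilon^2 . \tag{6}
$$
The left side does not depend on $\varepsilon$, so it vanishes for every $R$. By Step 1, the sets where $u(\cdot+h)-u(\cdot-h)$ is positive and negative cannot both have positive measure. Thus
$$
\text{for every }h,\quad u(\cdot+h)\ge u(\cdot-h)\ \text{a.e.}\quad\text{or}\quad u(\cdot+h)\le u(\cdot-h)\ \text{a.e.} \tag{7}
$$

To find the direction $\omega$, let $\gamma(x)=e^{-|x|^2}$ and $m=-\int u\,\nabla\gamma$. Choose a unit vector $\omega$ with $m=|m|\,\omega$; if $m=0$, any unit vector will do. Given $\nu$ with $\nu\cdot\omega\ge0$, set
$$
q_\delta=\frac{u(\cdot+\delta\nu)-u(\cdot-\delta\nu)}{2\delta}.
$$
Moving the difference quotient onto $\gamma$ shows that $\int q_\delta\gamma\to m\cdot\nu\ge0$ as $\delta\downarrow0$. By (7), each $q_\delta$ has a single sign, so its negative part satisfies
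$$
\int q_\delta^-\,\gamma=\Big(\int q_\delta\,\gamma\Big)^-\longrightarrow0 .
$$
Thus $q_\delta^-\to0$ in $L^1_{\rm loc}$. Since $q_\delta\to\partial_\nu u$ in distributions, we obtain $\partial_\nu u\ge0$.

In particular $\partial_\omega u\ge0$. For $\nu\perp\omega$, applying the result to $\nu$ and $-\nu$ gives $\partial_\nu u=0$. Every mollification of $u$ is therefore a nondecreasing function of $x\cdot\omega$. Let $u_0$ be the upper limit of these profiles along a sequence of mollification radii tending to zero. Then $u_0$ is nondecreasing, and $u(x)=u_0(x\cdot\omega)$ at every Lebesgue point of $u$. If $u$ is continuous, every point is a Lebesgue point. ∎

## 4. A by-product in dimension three

This section is not needed for Theorem 1. Steps 3 and 4 work in every dimension, and use only that $L$ is smooth, increasing, concave and unbounded, with $I<\infty$. This gives the following extension.

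**Theorem 2.** *Let $n=3$ and assume (H1)–(H3). Suppose also that $F(0,z)=0$, $W(-1)=0$, and $k(z)\le C|z|^{-4}$ for $|z|\ge1$. Then the conclusion of Theorem 1 holds.*

*Proof.* For $R\ge2$ we use, as in [18], the barrier
$$
\psi(x)=\max\{-1,\min\{1,|x|-R-2\}\}.
$$
Let $S=\{(x,y):\psi(x)\ne\psi(y)\}$. The function $F_\psi$ vanishes off $S$, and $W(\psi)$ vanishes on $B_{R+1}$. The argument for (2) therefore gives
$$
\iint_{B_{R+1}\times B_{R+1}}F_u\le E(\psi,B_{R+3})\le\iint_Sk(x-y)\,dx\,dy+CR^2 .
$$
The set $B_R\times\{|y|>R+1\}$ lies in $S$, and $F_u(x,y)\le k(x-y)$ on it. Hence
$$
\int_{B_R}\rho\le2\iint_Sk(x-y)\,dx\,dy+CR^2 .
$$

If $\psi(y+z)\ne\psi(y)$, then $\big||y|-R-2\big|\le1+|z|$, and at least one of $y$ and $y+z$ lies in $B_{R+3}$. For fixed $z$, the set of such $y$ thus has measure at most $CR^2\min\{1+|z|,R\}$. It follows that
$$
\int_{B_R}\rho\le CR^2\Big(1+\int_{\mathbb R^3}k(z)\min\{1+|z|,R\}\,dz\Big)\le CR^2\log R .
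$$

Take $L(r)=\log\log\log(16+r)$. For $j\ge2$, the shell $2^j\le|x|<2^{j+1}$ contributes at most $C/(j\log^2j)$ to $I$. Thus $I<\infty$, and Steps 3 and 4 apply. ∎

Theorem 2 applies to both examples of [2, Section 6], where the hypotheses of [2] are verified for them:

- The fractional $p$-Laplacian energy $F=\frac1p|t|^p|z|^{-3-sp}$, when $sp\ge1$.
- The mean-curvature-type energy $F=|z|^{-2-s}\mathcal G(t/|z|)$, for every $s\in(0,1)$. Here $\mathcal G(0)=\mathcal G'(0)=0$ and $\mathcal G''(\tau)=(1+\tau^2)^{-(4+s)/2}$, so $F\le\frac12t^2|z|^{-4-s}$.

For the fractional Laplacian ($p=2$, $s\ge\frac12$) with a smooth potential, this conclusion is due to Cabré and Cinti [4]. We do not know an earlier statement for these nonlinear energies.
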